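# Complexity of the Core in Games with Externalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of core stability in partition function form games given as embedded MC-nets, weighted MC-nets or partition decision trees. The core of such a game depends on the reaction that deviating players expect from everybody else. For the four classic fixed reactions, the problems are in P, coNP-complete or $\Pi_2^p$-complete. Our main theorem concerns rational reactions, where the remaining players are expected to settle on a stable outcome of their own. We prove that *every* core notion of this kind is PSPACE-hard, even if the game is a single partition decision tree. In particular, the optimistic and pessimistic recursive cores are PSPACE-complete. The Shapley value under rational expectations is PSPACE-hard as well, even to approximate.

## 1 Introduction

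In a coalitional game with externalities, the worth of a coalition depends on how the other players organize themselves (Thrall & Lucas, 1963). The two basic questions about such a game are how to divide its worth fairly and which divisions are stable. Three compact representations are available: embedded MC-nets, weighted MC-nets and partition decision trees.

Skibski (2019) completed the complexity analysis of five extensions of the Shapley value under these representations. He proposed the core as the next problem, and pointed out an obstacle: the core has many competing extensions to games with externalities.

These extensions differ in what deviating players expect. The classic ones fix the reaction in advance. The others merge, split into singletons, or do whatever is best or worst for the deviators. Such reactions are often not credible, since the others may lose by carrying them out. This motivated the *r-core* (Huang & Sjöström, 2003) and the *recursive core* (Kóczy, 2007). There, the remaining players face a smaller game and are expected to choose an outcome in its core.

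In this paper, we classify both families (Table 1). The main result does not depend on a particular definition. We ask only that deviators expect a weakly stable reaction whenever a strongly stable one exists. One reduction then proves PSPACE-hardness for all concepts with this property. It does not matter whether deviators are optimists or pessimists, how many coalitions they form, whether they use side payments, or what they expect when no stable reaction exists.

| Expected reaction | One partition decision tree | Sets of trees, embedded and weighted MC-nets |
|---|---|---|
| merge (δ-core) | in P (Th. 6) | coNP-complete (Th. 5) |
| split (γ-core) | in P (Th. 6) | coNP-complete (Th. 5) |
| best case (optimistic core) | in P (Th. 6) | coNP-complete (Th. 5) |
| worst case (α-core) | coNP-complete (Th. 6) | $\Pi_2^p$-complete (Th. 5) |
| recursive cores | **PSPACE-complete** (Th. 8) | **PSPACE-complete** (Th. 8) |
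| any rational reaction | **PSPACE-hard** (Th. 7) | **PSPACE-hard** (Th. 7) |

*Table 1: Complexity of core non-emptiness and core membership.*

For a single tree, an optimal partition can be read off the leaves, and the five extended Shapley values are computable in polynomial time. The hardness therefore comes from the players' reasoning about each other.

Our technique encodes a quantified formula as a sequence of departures. A small coalition leaves, fixes a variable and bets on the value of the remaining formula. The other players announce this value by the way they split, and only a truthful announcement is stable. The difficulty is that the core imposes no order of moves: any group may leave at any time, and may commit to an announcement that suits it. We control all such deviations, under all rational expectations at once.

Section 2 reviews earlier work and Section 3 gives the definitions. Section 4 constructs the game that encodes a formula. Section 5 derives the complexity results, and Section 6 concludes.

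## 2 Related work

Without externalities, core non-emptiness and core membership are coNP-complete for induced subgraph games (Deng & Papadimitriou, 1994). The same holds for MC-nets (Ieong & Shoham, 2005; Greco et al., 2011). Our upper bounds for fixed reactions use the short emptiness certificates of Malizia et al. (2007).

Embedded and weighted MC-nets are due to Michalak et al. (2010a, 2010b). Partition decision trees are due to Skibski et al. (2020), who gave polynomial algorithms for five extended Shapley values. Skibski (2019) showed that most of these values are #P-hard for both kinds of MC-nets.

The four fixed reactions go back to Aumann and Peleg (1960), Shenoy (1979) and Hart and Kurz (1983). Bloch and van den Nouweland (2014) study general expectation rules axiomatically, and Kóczy (2018) surveys the area. The closest computational work we know is by Brânzei et al. (2013), who study matchings with externalities under fixed attitudes of the deviators. We know of no earlier completeness result for the recursive core, or for any core with rational expectations.

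We reduce from quantified Boolean formulas (Stockmeyer & Meyer, 1973). Checking a claim by letting an opponent challenge it is a familiar idea from refereed games (Feige & Kilian, 1997). There, however, a protocol fixes who moves when.

## 3 Preliminaries

We write $[\varphi]=1$ if the statement $\varphi$ holds and $[\varphi]=0$ otherwise. For a vector $x$, let $x(S)=\sum_{i\in S}x_i$.

### 3.1 Partition function form games

Let $N$ be a set of $n$ players. A *coalition* is a nonempty subset of $N$. A *game* $g$ gives a rational *worth* $g(S,P)$ to each coalition $S$ of each partition $P$ of $N$.

A *position* $Q$ is a set of disjoint coalitions that have already formed. Their members are *committed*, and all other players are *free*. A *completion* of $Q$ is a partition $P\supseteq Q$ of $N$. We call the coalitions in $P\setminus Q$ free.

An *outcome at $Q$* is a pair $(x,P)$, where $P$ is a completion and $x$ is a payoff vector for the free players with $x(S)=g(S,P)$ for every free coalition $S$. The outcomes of the game are those at $Q=\emptyset$. A *deviation* at $Q$ is a nonempty set $Q'$ of disjoint coalitions of free players. It leads to the position $Q\cup Q'$.

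### 3.2 Extended cores

A fixed reaction turns $g$ into a game $\hat g$ without externalities:

- for the **δ-core**, $\hat g(S)$ is the worth of $S$ when all other players form one coalition;
- for the **γ-core**, it is the worth of $S$ when all other players are singletons;
- for the **optimistic core**, $\hat g(S)=\max_{P\ni S}g(S,P)$;
- for the **α-core**, $\hat g(S)=\min_{P\ni S}g(S,P)$.

In each case the core consists of the vectors $x$ with $x(N)=\hat g(N)$ and $x(S)\ge\hat g(S)$ for all $S$.

To treat rational reactions uniformly, we use two extreme notions of stability.

**Definition 1 (Stability).** An *expectation rule* $E$ selects, in every game and for every nonempty position $Q$, a nonempty set $E(Q)$ of completions of $Q$. An outcome $(x,P)$ at $Q$ is

- *weakly stable* if for every coalition $S$ of free players, some $P'\in E(Q\cup\{S\})$ has $g(S,P')\le x(S)$;
- *strongly stable* if $\sum_{S\in Q'}g(S,P')\le x(\bigcup Q')$ for every deviation $Q'$ and every $P'\in E(Q\cup Q')$.

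Weak stability only has to deter a single pessimistic coalition. Strong stability has to deter any number of optimistic coalitions that pool their worth.

**Definition 2 (Rational cores).** An expectation rule is *rational* if the following holds for every nonempty position $Q$: if a strongly stable outcome exists at $Q$, then every $P\in E(Q)$ is the partition of a weakly stable outcome at $Q$.

A *rational core* is a solution concept which, for some rational rule, contains all strongly stable outcomes of each game and only weakly stable ones.

The main examples are the two cores of Kóczy (2007), defined by induction on the number of free players.

**Definition 3 (Recursive cores).** A deviation $Q'$ from $(x,P)$ *gains at* $P'$ if $g(S,P')\ge x(S)$ for all $S\in Q'$, with at least one inequality strict.

The *optimistic* core $C(Q)$ consists of the outcomes at $Q$ from which no deviation $Q'$ gains at some $P'\in E(Q\cup Q')$. The *pessimistic* core consists of those from which no deviation gains at all such $P'$. In both cases, $E(Q)$ is the set of partitions occurring in $C(Q)$, or the set of all completions if $C(Q)$ is empty. The *recursive core* is $C(\emptyset)$.

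**Example 1.** Let $n=3$. The grand coalition has worth 9 and a pair has worth $c$. A singleton has worth 4 against a pair and worth 1 against two singletons.

If $c=3$, the two players left behind by a deviator stay together. Every player can then secure 4, so the recursive core is empty. If $c=1$, they split, and the division $(3,3,3)$ is stable. The fixed reactions cannot tell these cases apart: the δ-core is empty in both and the γ-core is nonempty in both.

For each core we study two problems. NON-EMPTINESS asks whether the core of a given game is nonempty. MEMBERSHIP asks whether it contains a given payoff vector or outcome.

### 3.3 Representations

A *simple rule* has the form
$$(T_1\to c_1\mid\dots\mid T_r\to c_r),$$
where $T_1,\dots,T_r$ are disjoint coalitions. A partition *satisfies* it if these sets lie in $r$ different coalitions. The coalition containing $T_i$ then receives $c_i$. In a game given by several rules, the amounts add up. All weights are written in binary.

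A simple rule is a weighted MC-nets rule. It is also equivalent to $r$ embedded MC-nets rules, in which each $T_i$ is described by its members as positive literals and the members of the other sets as negative literals.

In a *partition decision tree*, each inner node queries a player. Its outgoing edges tell whether he joins one of the coalitions met so far on the path or opens a new one. Each leaf gives a weight to every coalition on its path. Thus each path is a simple rule, and no partition satisfies two paths. In general, this representation uses a set of trees.

Hardness for trees therefore carries over to both kinds of MC-nets. Our general upper bounds use only the fact that $g(S,P)$ is computable in polynomial time in all three representations.

## 4 From Formulas to Games

Throughout this section, fix a formula
$$\Phi=\mathsf Q_1y_1\cdots\mathsf Q_{k-1}y_{k-1}\,(C_1\wedge\dots\wedge C_m)$$
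with at most three literals per clause. Deciding whether $\Phi$ is true is PSPACE-complete (Stockmeyer & Meyer, 1973). We may assume that $k,m\ge2$, that $\mathsf Q_1=\forall$, and that $y_1$ occurs in no clause.

### 4.1 Challenges and claims

The players are divided into four *leaders* $p,p',q,q'$ and $k$ *stages*.

Stage $j<k$ is universal or existential according to $\mathsf Q_j$. It contains two *markers* $u_j,u_j'$ and has three *options* $o$, with marker sets
$$K_o=\{u_j\},\qquad K_o=\{u_j'\},\qquad K_o=\{u_j,u_j'\}.$$
The first two options set $y_j=0$, and the third sets $y_j=1$. Accordingly, for a partition $P$ let $y_j(P)=1$ if $u_j$ and $u_j'$ share a coalition, and $y_j(P)=0$ otherwise.

Stage $k$ is universal and has no markers. Its options are the clauses, with $K_o=\emptyset$. Note that every stage has two options with disjoint marker sets.

For each of its options $o$, a stage also contains two *bettors* $b_{o,0}$ and $b_{o,1}$. The coalition
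$$S_{o,\sigma}=K_o\cup\{b_{o,\sigma}\}$$
is called a *challenge*. It chooses the option $o$ and bets on the value $\sigma$. Let $N_{\ge j}$ consist of the leaders and the players of stages $j,\dots,k$. In particular, $N_{\ge0}=N_{\ge1}=N$.

A *history* of length $j$ is a sequence $h$ of options, one from each of the stages $1,\dots,j$. If $j=k$, let $\mathrm{val}(h)$ be the truth value of the chosen clause under the chosen assignment. If $j<k$, let $\mathrm{val}(h)$ be the minimum of $\mathrm{val}(ho)$ over the options $o$ of stage $j+1$ if that stage is universal, and the maximum if it is existential. The value of the empty history is the truth value of $\Phi$.

A *claim* of a stage is a set of its bettors, who are declared to lose, together with a *verdict*. Put $\varepsilon=0$ for a universal stage and $\varepsilon=1$ for an existential one. The claims are:

- for each option $o$, the set $\{b_{o,1-\varepsilon}\}$, with verdict $\varepsilon$;
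- the set of $b_{o,\varepsilon}$ for all options $o$, with verdict $1-\varepsilon$.

A claim $\kappa$ of stage $j+1$ is *true at* a history $h$ of length $j$ if $\sigma\ne\mathrm{val}(ho)$ for every $b_{o,\sigma}\in\kappa$. Directly from the definitions, some claim is true at $h$, and every true claim has verdict $\mathrm{val}(h)$.

### 4.2 The game

Define
$$D_j=(n+3)^{k+1-j},\qquad W_j=D_j-D_{j+1}=(n+2)D_{j+1},\qquad M=2D_0 .$$
The game $g^\Phi$ has three kinds of rules.

**(A) Alarm rules.**
$$(\{p\}\to M\mid\{p'\}\to0\mid\{q,q'\}\to-M),\qquad(\{q\}\to M\mid\{q'\}\to0\mid\{p,p'\}\to-M).$$

**(B) Rules of level $j<k$.** For $j\ge1$, take a challenge $S=S_{o,\sigma}$ of stage $j$ and a claim $\kappa$ of stage $j+1$. Let $Z$ consist of $p$, $p'$, the markers of stage $j+1$ and the members of $\kappa$. The rule is
$$\big(S\to D_j\cdot[\sigma=\text{verdict of }\kappa]\ \big|\ Z\to0\ \big|\ N_{\ge j}\setminus(S\cup Z)\to W_j\big).$$
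Level 0 has a single rule of this form. It has no challenge $S$, and $\kappa$ is the unique claim of stage 1 with verdict 1.

**(C) Rules of level $k$.** For each challenge $S=S_{o,\sigma}$ of stage $k$, the rule is
$$\big(S\to D_k\cdot[\sigma=\text{value of clause }o\text{ under }y(P)]\ \big|\ N_{\ge k}\setminus S\to W_k\big).$$
Its first weight depends on at most six markers. Listing their possible placements expands it into a constant number of simple rules.

In every level rule, $W_j$ goes to the coalition of $q$.

**Lemma 1.** *The game $g^\Phi$ has the following properties.*

1. *Every partition satisfies at most one rule.*
2. *A singleton never has negative worth. If a partition satisfies a rule of level $j$, then all its worths are nonnegative and their sum is less than $2D_j\le M$.*
3. *The game is a single partition decision tree, constructible in polynomial time.*

*Proof.* The placement of the four leaders distinguishes the two alarm rules, the rules (B) and the rules (C) from one another. Under a rule of level $j$, the stage players who are mentioned in the rule and are not with a leader form its challenge. In particular, all players of later stages are with a leader. Hence the partition determines the level and the challenge. It also determines the claim, which is the set of bettors of stage $j+1$ who are with $p$. This proves (1).

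Negative worth goes only to a coalition containing $\{p,p'\}$ or $\{q,q'\}$. Together with $D_j+W_j<2D_j$, this proves (2).

For (3), query the leaders first. Along a rule (B), continue with stages $k,k-1,\dots$ until all its players have been queried. Along a rule (C), continue with stage $k$, which identifies the clause, and then query the markers of that clause. These paths agree on the next query whenever they have a common prefix. By (1), none is a prefix of another. So they form one tree. There are polynomially many paths, and the weights have $O(k\log n)$ bits. ∎

For the rest of this section, fix an arbitrary rational rule $E$. Since a free player can always deviate alone, Lemma 1 gives
$$x\ge0\quad\text{in every weakly stable outcome }(x,P)\text{ at any position.}\tag{1}$$

### 4.3 Alarms

The alarm rules prevent one pair of leaders from committing before the other.

**Lemma 2.** *Let $Q$ be a position. The following statements hold, also with the roles of $p,p'$ and $q,q'$ exchanged.*

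*(a) If $q,q'$ are committed to one coalition and $p,p'$ are free, then every $P\in E(Q)$ separates $p$ from $p'$.*

*(b) If $p$ is committed to a coalition without $p'$, and $q,q'$ are free, then no $P\in E(Q)$ satisfies the first alarm rule.*

*Proof.* (a) We use induction on the number of free players. A completion that separates $p$ from $p'$ satisfies the first alarm rule. It gives $M$ to the coalition of $p$ and 0 to the other free coalitions. In every other completion, the free coalitions have nonnegative worths with sum below $M$.

Consider the outcome in which all free players are singletons, so that $x_p=M$ and the others get 0. A deviation that includes $p$ obtains at most $M$. After a deviation that does not include $p$, every expected completion separates $p$ from $p'$. This is immediate if $p'$ deviates, and follows by induction otherwise. Such a deviation obtains 0. So the outcome is strongly stable.

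By rationality, every $P\in E(Q)$ is the partition of a weakly stable outcome $(x,P)$. Player $p$ obtains $M$ by deviating alone, so $x_p\ge M$. By (1), the free coalitions of $P$ have total worth at least $M$. Hence $P$ separates $p$ from $p'$.

(b) A completion of $Q$ can satisfy only the first alarm rule, whose positive weight goes to a committed coalition. So no free coalition ever has positive worth. The outcome in which all free players are singletons gives each of them 0, and is therefore strongly stable.

By rationality and (1), no free coalition has negative worth in an expected completion. The first alarm rule would give $-M$ to a free coalition.

The same arguments apply with the two pairs exchanged. ∎

**Corollary 3.** *Suppose that all leaders are free at $Q$. Let $Q'$ be a deviation and let $P'\in E(Q\cup Q')$.*

*(a) If $P'$ satisfies an alarm rule, the deviating coalitions have total worth at most 0.*

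*(b) If $P'$ satisfies a level rule, then $p$ deviates if and only if $q$ does.*

*Proof.* (a) By symmetry, consider the first alarm rule. A positive total requires that $p$ deviates and the coalition containing $q,q'$ does not. Lemma 2(b) excludes this.

(b) Under a rule (C), $p$ and $q$ share a coalition. Under a rule (B), both pairs of leaders are together, so Lemma 2(a) shows that neither pair deviates without the other. ∎

### 4.4 Stable outcomes reveal the value

We now describe the positions that correspond to histories. The empty position *follows* the empty history. For $j\ge1$, a position $Q$ *follows* a history $h=(o_1,\dots,o_j)$ *with challenge* $S=S_{o_j,\sigma}$ if

- the committed players of $N_{\ge j}$ are exactly those of $S$, and they are in one coalition;
- for each $l\le\min(j,k-1)$, every completion $P$ of $Q$ has $y_l(P)$ equal to the value set by $o_l$.

Players of earlier stages may be committed or free. This flexibility is needed because deviators can take them along.

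Suppose that $Q$ follows a history $h$ of length $j<k$, and let $S_{o,\sigma}$ be a challenge of stage $j+1$. Once a marker is committed, the value of its variable is the same in all completions. Hence:

> **(F)** If the players of $N_{\ge j+1}$ who take part in a deviation $Q'$ are exactly those of $S_{o,\sigma}$, and they are in one coalition, then $Q\cup Q'$ follows $ho$ with challenge $S_{o,\sigma}$.

**Lemma 4.** *Let $Q$ follow a history $h$ of length $j$.*

*(a) The partition of every weakly stable outcome at $Q$ satisfies a rule of level $j$. If $j<k$, the claim of this rule is true at $h$.*

*(b) If $j\ge1$, or if $j=0$ and $\Phi$ is true, then a strongly stable outcome exists at $Q$.*

*(c) If $j\ge1$ and the challenge of $Q$ is $S_{o,\sigma}$, then in every $P\in E(Q)$ the coalition containing it has worth $D_j\cdot[\sigma=\mathrm{val}(h)]$.*

*Proof.* We use downward induction on $j$. Let $R$ be the set of free players. It contains all leaders and all players of the stages after $j$.

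A rule of level below $j$ puts every player of stage $j$ with a leader, so no completion of $Q$ satisfies such a rule. If a completion satisfies a rule of level $j\ge1$, the challenge of that rule is the challenge of $Q$. Under a rule of level $j$, therefore, the only free coalition with nonzero worth is that of $q$.

**(a)** Let $(x,P)$ be weakly stable. By (1), $P$ satisfies no alarm rule.

First let $j=k$. By deviating together, the players of $R$ obtain $W_k>0$. So $x(R)>0$, and $P$ satisfies a rule, necessarily of level $k$.

Now let $j<k$. By (F) and part (c) for $j+1$, weak stability gives
$$x\big(S_{o,\mathrm{val}(ho)}\big)\ge D_{j+1}\quad\text{for every option }o\text{ of stage }j+1.\tag{2}$$
Two of these challenges are disjoint, so $x(R)\ge2D_{j+1}$ by (1). By Lemma 1, a partition that satisfies a rule of level above $j$, or no rule, has a smaller total worth. Hence $P$ satisfies a rule of level $j$.

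Let $\kappa$ be the claim of this rule. The coalition of $p$ has worth 0, so all its members receive 0 by (1). It contains $\kappa$ and the markers of stage $j+1$. By (2), no bettor $b_{o,\mathrm{val}(ho)}$ belongs to $\kappa$. Thus $\kappa$ is true at $h$.

**(b)** We first define the outcome.

- If $j=k$, let $P=Q\cup\{R\}$ and $x_q=W_k$. All other players receive 0.
- If $j<k$, choose a claim $\kappa$ that is true at $h$. For $j=0$ it is the claim of the level-0 rule, because $\Phi$ is true. With $Z$ as in (B), let $P=Q\cup\{Z,R\setminus Z\}$. Give $D_{j+1}$ to every bettor of a stage after $j$ who is not in $\kappa$. Give the rest of $W_j$ to $q$, and 0 to everybody else. Then $x_q\ge W_j-nD_{j+1}=2D_{j+1}$.

In both cases $x\ge0$. Consider a deviation $Q'$ with players $T=\bigcup Q'$, and a completion $P'\in E(Q\cup Q')$. Let $w$ be the total worth of $Q'$ in $P'$. We must show that $w\le x(T)$, and may assume that $w>0$. By Corollary 3(a), $P'$ satisfies a rule of some level $l\ge j$.

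*Case 1: $l=j$.* Then $q\in T$ and $w=W_j$. If $j=k$, then $x(T)\ge x_q=w$. If $j<k$, then also $p\in T$, by Corollary 3(b). The coalitions of $p$ and $q$ in $P'$ contain all of $N_{\ge j+1}$. Hence $x(T)=W_j=w$.

*Case 2: $l>j$ and $q\in T$.* Then $w<2D_l\le2D_{j+1}\le x_q$.

*Case 3: $l>j$ and $q\notin T$.* By Corollary 3(b), $p\notin T$. Let $S_{o,\sigma}$ be the challenge of the rule that $P'$ satisfies. Since $w>0$, the coalition containing this challenge deviates, and $w=D_l\le D_{j+1}$. All other players of $N_{\ge l}$ are with $p$ or $q$ in $P'$, so they do not deviate.

If $b_{o,\sigma}\notin\kappa$, this bettor already receives $D_{j+1}\ge w$. If $b_{o,\sigma}\in\kappa$, then $l=j+1$, and $\sigma\ne\mathrm{val}(ho)$ because $\kappa$ is true. By (F), the position $Q\cup Q'$ follows $ho$ with challenge $S_{o,\sigma}$. Part (c) for $j+1$ gives $w=0$, a contradiction.

Thus the outcome is strongly stable.

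**(c)** By (b) and rationality, every $P\in E(Q)$ is the partition of a weakly stable outcome, so (a) applies to it. If $j<k$, the verdict of its claim is $\mathrm{val}(h)$. If $j=k$, the assignment $y(P)$ is the one chosen by $h$. In both cases the rule pays the challenge $D_j\cdot[\sigma=\mathrm{val}(h)]$. ∎

## 5 Computing extended cores

We begin with fixed reactions, which can be handled by standard methods. We then apply Lemma 4 to rational reactions.

### 5.1 Fixed reactions

**Theorem 5.** *For sets of partition decision trees, embedded MC-nets and weighted MC-nets, NON-EMPTINESS and MEMBERSHIP are coNP-complete for the δ-core, the γ-core and the optimistic core. They are $\Pi_2^p$-complete for the α-core.*

*Proof.* A vector with $x(N)=\hat g(N)$ lies outside the core exactly when it violates one constraint. By Helly's theorem, the core is empty exactly when at most $n$ constraints are already infeasible on the hyperplane $x(N)=\hat g(N)$.

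A negative answer is therefore certified by at most $n$ coalitions $S$, together with bounds $c_S\le\hat g(S)$ of polynomial length. Apart from linear programming, we only need to verify these bounds. This is in P for δ and γ, in NP for the optimistic core, and in coNP for α. The upper bounds follow.

Both problems are coNP-hard for induced subgraph games (Deng & Papadimitriou, 1994). These games have no externalities and consist of rules $(\{i,j\}\to c_{ij})$.

For the α-core, we reduce from the $\Sigma_2^p$-complete problem of deciding $\exists y\,\forall z\,\psi$, where $\psi$ is in 3-DNF with $t$ terms (Stockmeyer, 1976). The players are $a$, $b$, and one player $Y_i$ or $Z_i$ for each variable. In a partition, let $y_i=[Y_i\text{ is with }a]$ and $z_i=[Z_i\text{ is with }b]$.

If $a$ and $b$ are apart, the worth of the coalition of $a$ is the number of satisfied terms, minus $t$ for each $Z_i$ it contains. All other worths are 0. Each summand depends on at most five players, so polynomially many simple rules suffice.

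Now $\hat g(S)>0$ holds exactly when $S$ consists of $a$ and players $Y_i$ encoding an assignment $y$ with $\forall z\,\psi$. If there is no such $S$, the zero vector is in the core. Otherwise $\hat g(S)+\hat g(N\setminus S)>0=\hat g(N)$, and the core is empty. ∎

**Theorem 6.** *For a single partition decision tree, both problems are in P for the δ-core, the γ-core and the optimistic core. They are coNP-complete for the α-core.*

*Proof.* Add leaves with zero weights, so that every partition follows exactly one path. A path specifies a partition $\pi$ of a set $U$ of queried players. Consider pairs $(\pi,T)$ with $T\in\pi\cup\{\emptyset\}$. Let $c_{\pi,T}$ be the weight of $T$ at the leaf, with $c_{\pi,\emptyset}=0$. The worths that a coalition $S$ can have are exactly the numbers $c_{\pi,T}$ with $S\cap U=T$.

For the optimistic core, call every pair *relevant*. For the δ-core, call a pair relevant if $\pi\setminus\{T\}$ has at most one block. For the γ-core, call it relevant if $\pi\setminus\{T\}$ consists of singletons.

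In each case, the core constraints say that $x(S)\ge c_{\pi,T}$ for every relevant pair and every coalition $S$ with $S\cap U=T$. For a fixed pair, $x(S)$ can be minimized greedily. So membership and separation take polynomial time, and the ellipsoid method decides non-emptiness (Grötschel et al., 1988).

For the α-core, $\hat g(S)$ is now computable in polynomial time, so the certificates of Theorem 5 put both problems in coNP.

For hardness, take a 3-CNF formula with $m$ clauses. The players are $a,b,Z_1,\dots,Z_m$ and one player $Y_l$ per variable. Only the coalition of $a$ can have nonzero worth, and only if it does not contain $b$. Let $i$ be the least index such that $Z_i$ is not with $b$. The worth is 1 if there is no such index, and 0 if $Z_i$ is with $a$. Otherwise it is the value of clause $i$ under $y_l=[Y_l\text{ is with }a]$.

Querying $a,b,Z_1,Z_2,\dots$ and then at most three further players gives one tree of polynomial size. We have $\hat g(S)=1$ if $S$ consists of $a$ and players $Y_l$ encoding a satisfying assignment, and $\hat g(S)=0$ otherwise. As before, the core contains the zero vector if the formula is unsatisfiable, and is empty otherwise. ∎

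### 5.2 Rational reactions

We can now prove the main theorem.

**Theorem 7.** *For every rational core, NON-EMPTINESS and MEMBERSHIP are PSPACE-hard, even for games given by a single partition decision tree.*

*More precisely, a formula $\Phi$ can be mapped in polynomial time to such a game and an outcome $(x^*,P^*)$ so that, under every rational expectation rule:*

- *if $\Phi$ is true, then $(x^*,P^*)$ is strongly stable;*
- *if $\Phi$ is false, then no outcome is weakly stable.*

*Proof.* Take the game $g^\Phi$. Let $(x^*,P^*)$ be the outcome built in the proof of Lemma 4(b) for $j=0$, using the claim of the level-0 rule. It can be written down without knowing whether $\Phi$ is true. If $\Phi$ is true, that proof shows that it is strongly stable.

Conversely, suppose that some outcome is weakly stable. By Lemma 4(a), the claim of the level-0 rule is true. Its verdict is 1, so $\Phi$ is true. ∎

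The theorem does not assume that the expectation rule is computable. Lemma 4(c), applied to a challenge of stage 1, also shows that finding a single expected completion is PSPACE-hard for every rational rule.

### 5.3 The recursive cores

**Theorem 8.** *For the optimistic and the pessimistic recursive core, NON-EMPTINESS and MEMBERSHIP are PSPACE-complete. This holds for all three representations, and already for a single partition decision tree.*

*Proof.* A deviation that gains at $P'$ obtains in total more than it had. So every strongly stable outcome at $Q$ belongs to $C(Q)$. If an outcome is not weakly stable, some single coalition gains at every expected completion. So $C(Q)$ contains only weakly stable outcomes.

If a strongly stable outcome exists at $Q$, then $C(Q)$ is nonempty, and $E(Q)$ consists of partitions of its outcomes. Thus both recursive cores are rational cores, and Theorem 7 gives hardness.

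For the upper bound, fix $Q$ and a completion $P$. Whether $(x,P)\in C(Q)$ depends only on the signs of the numbers $x(S)-c$, where $S$ is a coalition and $c$ is a worth of the game. The set of such $x$ is therefore a union of solution sets of systems of strict and weak linear inequalities, each inequality having polynomial length. A solvable system of this kind has a rational solution of polynomial length, regardless of the number of inequalities (Schrijver, 1986, Chapter 10). Hence it suffices to consider payoff vectors of a fixed polynomial length.

To test whether $P\in E(Q)$, enumerate the outcomes at $Q$ with such payoff vectors and test which belong to $C(Q)$. To test whether an outcome belongs to $C(Q)$, enumerate all deviations $Q'$ and all completions $P'$, and recursively test whether $P'\in E(Q\cup Q')$. Each deviation reduces the number of free players, so the recursion has depth $O(n)$. Each call stores polynomially many bits. ∎

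The same proof applies if all deviating coalitions must gain strictly, if only single coalitions may deviate, or if deviating coalitions may exchange side payments. In particular, the lower bound covers the r-core, once any convention is fixed for empty residual cores.

Some authors also require nonnegative worths and payoffs. To meet this requirement, add $M$ to the coalition of $p$ and $M$ to the coalition of $q$ in every partition. This only shifts the payoffs of two players. The game remains a single tree, and all its worths become nonnegative. Weakly stable payoffs are then nonnegative automatically.

### 5.4 The Shapley value

A common way to extend the Shapley value is to replace the worth of each coalition by an average over reactions (Macho-Stadler et al., 2007). Suppose that the average is taken over rational reactions. That is, fix a rational rule $E$, and let $\hat g(S)$ be any number between the smallest and the largest of the worths $g(S,P)$ with $P\in E(\{S\})$.

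Recall that $SV_i(\hat g)=\sum_S\zeta_i(S)\hat g(S)$, where $\zeta_i(S)=(|S|-1)!\,(n-|S|)!/n!$ for $i\in S$, and $\sum_S|\zeta_i(S)|\le2$.

**Theorem 9.** *For every such choice of $\hat g$, the following problems are PSPACE-hard for a single partition decision tree:*

- *deciding whether the core of $\hat g$ is nonempty;*
- *computing $SV_i(\hat g)$, even with additive error $\Lambda/(4n^2)$, where $\Lambda$ is the largest absolute worth in the game.*

*Proof.* Let $S=\{u_1,i\}$ be the challenge of stage 1 that has marker set $\{u_1\}$ and bets on 0. We modify $g^\Phi$ in two ways. In the rules with challenge $S$, replace $D_1$ by $\Lambda=10n^3M$. Then add the rule $(N\to nM)$. The result is still one tree.

At positions containing $S$, the worths of free coalitions are unchanged. The proofs in Section 4 therefore remain valid at these positions. Since $y_1$ occurs in no clause, Lemma 4 gives
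$$\hat g(S)=\Lambda\cdot[\Phi\text{ is false}].$$
Rules of level 1 mention all players, so no coalition other than $S$ can receive $\Lambda$. Hence $\hat g(N)=nM$, and $|\hat g(T)|\le M$ for all $T\ne S,N$.

If $\Phi$ is true, giving $M$ to every player is in the core, and $|SV_i(\hat g)|\le2nM$. If $\Phi$ is false, then $\hat g(S)+\hat g(N\setminus S)\ge\Lambda-M>\hat g(N)$, so the core is empty. Moreover,
$$SV_i(\hat g)\ge\frac{\Lambda}{n(n-1)}-2nM\ge8nM .$$
An error of $\Lambda/(4n^2)=2.5\,nM$ still distinguishes the two cases. ∎

## 6 Conclusions

We classified core non-emptiness and core membership for all three representations of games with externalities. With a fixed reaction, these problems stay within the second level of the polynomial hierarchy, and for a single tree three of the four classic cores are tractable. With credible reactions they are PSPACE-hard, and no choice of definition within Definition 2 avoids this. The same barrier applies to the Shapley value.

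The games in our reduction are not superadditive, and their weights are exponentially large. We leave open whether the recursive cores remain PSPACE-complete for superadditive games with positive externalities, which model public goods and cartels. We also do not show that *all* residual cores of our games are nonempty. The complexity of the r-core under that promise remains open.
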